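\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sR}{{}^{*}\mathbb{R}}
\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\overline{0}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\KA}{\mathrm{K(A)}}
\newcommand{\KAm}{\mathrm{K(A_m)}}
\newcommand{\val}{\mathrm{val}}

\title{Real-Valued Modal Logics over Horn Classes of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal-multiplicative fragment of the real-valued modal logic $\KA$ is studied over all classes of serial frames defined by universal Horn sentences without equality. Validity over such a class is shown to be P-complete, EXPTIME-complete, or $\Pi^0_1$-complete, and a syntactic criterion is given that separates the three cases. In the first two cases, the axiom system of Diaconescu, Metcalfe, and Schn\"uriger becomes complete when finitely many classical axiom schemata are added. In the third case, which includes transitive frames and preorders, there is no recursive axiomatization, but a single infinitary rule restores completeness. In particular, the known EXPTIME upper bound for the basic fragment is optimal.
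\end{abstract}

\section{Introduction}

Many-valued modal logics evaluate formulas at the worlds of a Kripke frame in an algebra of truth values, reading the box as an infimum over accessible worlds (see, e.g.,~\cite{BEGR11}). When the values are real numbers and the connectives are continuous, the classical approach to completeness meets an obstacle: finitary rules do not exclude infinitesimals. The completeness theorems for modal \L ukasiewicz logic in~\cite{HT13} and for pointed modal Abelian logic in~\cite{JP26} accordingly use rules with infinitely many premises.

Diaconescu, Metcalfe, and Schn\"uriger~\cite{DMS18} introduced the logic $\KA$, whose connectives are the lattice and group operations of the real numbers. Their main theorem provides a finitary axiom system $\KAm$, and an equivalent sequent calculus, for the modal-multiplicative fragment: the fragment with connectives $\to$ (subtraction) and $\bo$. They also showed that this fragment is decidable in exponential time. Among the problems that they left open are finding a general way to extend the completeness theorem to other classes of frames, and determining whether the exponential bound is optimal.

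Only isolated cases of the first problem appear to have been settled. It is remarked in~\cite{DMS18} that the proof adapts to reflexive frames, and Metcalfe and Tuyt~\cite{MT20} axiomatize the analogue of S5, with and without lattice connectives. Canonical models for Abelian modal logic are considered in~\cite{GMV25,JP26}, and a related affine logic with real scalars is studied in~\cite{HB26}. On the negative side, Vidal has shown that consequence in modal \L ukasiewicz logic is undecidable over transitive frames~\cite{Vid21}, and that its global consequence relation is not recursively axiomatizable~\cite{Vid22}. These results concern languages in which minima and maxima of formulas, and hence case distinctions, can be expressed. In classical modal logic, satisfiability over any non-trivial universal Horn class is NP-complete or PSPACE-complete~\cite{HS08,MOK15}.

In this paper we solve the first problem for every class of serial frames defined by universal Horn sentences without equality, and the second problem for all these classes at once. Each such class has the same valid formulas as a class described by a set of triples of natural numbers, and each triple corresponds to an axiom schema. The sets of triples fall into three kinds, for which we prove the following (Theorem~\ref{t:main}).
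\begin{center}
\begin{tabular}{llll}
kind & classical examples & $\KAm$ plus the schemata & validity\\ \hline
forking & KD5, KD45, S5 & complete & P-complete\\
local & KD, KT, KDB, KTB & complete & EXPTIME-complete\\
forward & KD4, S4 & complete with an infinitary rule & $\Pi^0_1$-complete
\end{tabular}
\end{center}
So the completeness theorem of~\cite{DMS18} extends to every Horn class for which any recursive axiomatization exists. Perhaps surprisingly, transitivity rules out such an axiomatization even though the language has no lattice connectives and no non-zero constants.

Completeness is proved by applying the Hahn--Banach argument in an ultrapower of $\R$ and then returning to $\R$ through a finite system of linear inequations. The two main lower bounds share an idea. We write down linear constraints whose approximate satisfaction forces a conclusion with a proportional error, and then subtract a multiple of that error inside a single formula.

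\section{Modal Logics of Horn Classes}

In this section we recall the modal-multiplicative fragment, reduce Horn classes to sets of triples, and establish the basic properties of the three kinds of sets.

\subsection{The Modal-Multiplicative Fragment}

\emph{Formulas} are built from a countably infinite set $\mathrm{Var}$ of variables using $\to$ and $\bo$. Following~\cite{DMS18}, we fix $p_0\in\mathrm{Var}$ and let $\0:=p_0\to p_0$, $\lnot\f:=\f\to\0$, $\f\,\&\,\p:=\lnot\f\to\p$, and $\di\f:=\lnot\bo\lnot\f$. We usually write $\p-\f$ for $\f\to\p$ and $\f+\p$ for $\f\,\&\,\p$, and $n\f$ is the sum of $n$ copies of $\f$.

A \emph{frame} $\langle W,R\rangle$ consists of a non-empty set $W$ and a relation $R\subseteq W\times W$ that is \emph{serial}: each world has a successor. We write $R^t[x]$ for the set of worlds reached from $x$ by a path of length exactly $t$. A \emph{model} adds to a frame a bounded map $V\colon \mathrm{Var}\times W\to\R$, extended to formulas by
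\[
V(\f\to\p,x)=V(\p,x)-V(\f,x),\qquad V(\bo\f,x)=\inf\{V(\f,y): y\in R[x]\}.
\]
Then $+$ is interpreted by addition and $\di$ by a supremum. We often abbreviate $V(\f,x)$ to $\f(x)$. A formula is \emph{valid} in a model if its value is non-negative at every world, and valid in a class of frames if it is valid in all models on these frames. Since $\bo$ commutes with multiplication by positive numbers, rational coefficients may be used in formulas and cleared afterwards without affecting validity.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.85\textwidth}
\[
\begin{array}{llll}
\text{(B)} & (\f\to\p)\to((\p\to\chi)\to(\f\to\chi)) & \text{(I)} & \f\to\f\\
\text{(C)} & (\f\to(\p\to\chi))\to(\p\to(\f\to\chi)) & \text{(A)} & ((\f\to\p)\to\p)\to\f\\
\text{(K)} & \bo(\f\to\p)\to(\bo\f\to\bo\p) & \text{(D$_n$)} & \bo(n\f)\to n\bo\f
\end{array}
\]
\[
\frac{\f\quad\f\to\p}{\p}\ \text{(mp)}\qquad \frac{\f}{\bo\f}\ \text{(nec)}\qquad \frac{n\f}{\f}\ \text{(con$_n$)}
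\]
\end{minipage}}
\caption{The axiom system $\KAm$, where $n\ge 2$}\label{f:kam}
\end{figure}

\begin{thm}[{\cite[Lemma 2.1 and Section 4]{DMS18}}]\label{t:dms}
A formula is derivable in the system $\KAm$ of Figure~\ref{f:kam} if and only if it is valid in all (serial) frames.
\end{thm}

\subsection{Horn Classes}

A world is \emph{$j$-deep} if it belongs to $R^j[w]$ for some $w$. Successors of $j$-deep worlds are $(j+1)$-deep, and $(j+1)$-deep worlds are $j$-deep. A triple $(j,k,m)\in\N^3$ \emph{holds} in a frame if
\[
Ryz\quad\text{whenever $x$ is $j$-deep, $y\in R^k[x]$, and $z\in R^m[x]$.}
\]
For $H\subseteq\N^3$, let $\Fr(H)$ be the class of frames in which all triples of $H$ hold, and write $\models_H\f$ if $\f$ is valid in $\Fr(H)$. We write $\vdash_H\f$ if $\f$ is derivable in $\KAm$ extended with the schemata
\[
\bo^j(\di^k\bo\p\to\bo^m\p)\qquad\text{for }(j,k,m)\in H.
\]
These schemata are valid in $\Fr(H)$, because $Ryz$ implies $\bo\p(y)\le\p(z)$. The rules preserve validity in a model, so $\vdash_H\f$ implies $\models_H\f$.

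\begin{exa}
The triples $(0,0,0)$, $(0,1,0)$, $(0,0,2)$, and $(0,1,1)$ define the reflexive, symmetric, transitive, and Euclidean frames. Their schemata are $\bo\p\to\p$, $\di\bo\p\to\p$, $\bo\p\to\bo\bo\p$, and $\di\bo\p\to\bo\p$, respectively.
\end{exa}

By a \emph{Horn sentence} we mean the universal closure of an implication whose premise is a conjunction of atoms $Rxy$ and whose conclusion is such an atom or $\bot$. It is \emph{definite} if the conclusion is an atom. A \emph{Horn class} is a non-empty class consisting of all the frames that satisfy some set of Horn sentences. The inverse image of a relation under any map satisfies all definite Horn sentences that the relation satisfies. Hence:
\begin{itemize}
\item[$(\ast)$] Let $S$ be the least relation containing $S_0$ and satisfying certain definite Horn sentences. Then any map that preserves $S_0$, into a frame satisfying these sentences, preserves $S$.
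\end{itemize}
The next lemma uses the Horn closure of a tree, as in~\cite{HS08,MOK15}.

\begin{lem}\label{l:horn}
Let $\mathcal{C}$ be a Horn class and $H$ the set of triples holding throughout $\mathcal{C}$. Then $\f$ is valid in $\mathcal{C}$ if and only if $\models_H\f$.
\end{lem}
\begin{proof}
One direction follows from $\mathcal{C}\subseteq\Fr(H)$. Let $T$ be the set of finite words over $\N$, let $S_0$ consist of the pairs $(u,un)$ with $n\in\N$, and close $S_0$ under the definite sentences defining $\mathcal{C}$ to obtain $S$. By seriality and $(\ast)$, $\langle T,S\rangle$ maps homomorphically into a member of $\mathcal{C}$. So it satisfies the other defining sentences too, and belongs to $\mathcal{C}$.

Suppose that $Syz$, where $y$ and $z$ have lengths $j+k$ and $j+m$, and their longest common prefix has length $j$. Consider a frame in $\mathcal{C}$, a $j$-deep world $x'$, and $y'\in R^k[x']$, $z'\in R^m[x']$. By seriality, some map preserving $S_0$ sends $y,z$ to $y',z'$, so $Ry'z'$ by $(\ast)$. Hence $(j,k,m)\in H$. It follows that every map preserving $S_0$ into a frame of $\Fr(H)$ preserves $S$.

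Now let $\f(x)<0$ in a model on a frame of $\Fr(H)$. Define $h\colon T\to W$ by sending the empty word to $x$ and choosing successors $h(un)$ of $h(u)$ such that $\bo\p(h(u))=\inf_n\p(h(un))$ for each of the countably many formulas $\p$. Setting $V'(p,u)=V(p,h(u))$ gives a model on $\langle T,S\rangle$ with $V'(\p,u)=V(\p,h(u))$ for all $\p$, by induction. So $\f$ is not valid in $\mathcal{C}$.
\end{proof}

\subsection{Three Kinds of Classes}

We call $H\subseteq\N^3$
\begin{itemize}
\item \emph{local} if $k+m\le 1$ for all $(j,k,m)\in H$;
\item \emph{forward} if it is not local and $k=0$ for all $(j,k,m)\in H$;
\item \emph{forking} if it is neither local nor forward.
\end{itemize}
We also call $H$ \emph{graded} if $m=k+1$ for all $(j,k,m)\in H$. Observe that reflexive symmetric frames satisfy every local set, and preorders satisfy every forward set. A forward set contains some $(j,0,m)$ with $m\ge2$, and then $R^{t+m-1}\subseteq R^t$ for all $t>j$. Hence, with $N=j+m$,
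\begin{equation}\label{e:forward}
\text{for each $t$ there is $t'<N$ such that $R^t\subseteq R^{t'}$ throughout $\Fr(H)$.}
\end{equation}

\begin{lem}\label{l:fork}
Let $H$ be forking. There is $J\in\N$ such that, for every $J$-deep world $x$ of a frame in $\Fr(H)$,
\[
R[y]=R^{t+1}[x]\quad\text{for all $t\in\N$ and $y\in R^t[x]$.}
\]
If $H$ is not graded, then $J$ and $1\le a<b$ can be chosen so that also $R^a[x]=R^b[x]$.
\end{lem}
\begin{proof}
Call a pair $(k,m)$ \emph{available} if some triple $(j,k,m)$ holds throughout $\Fr(H)$. Taking $x$ to be sufficiently deep, we obtain three rules.
\begin{itemize}
\item[(a)] If $(k+1,m+1)$ is available, so is $(k,m)$. Just pass to a deep predecessor of $x$.
\item[(b)] If $(0,m)$ and $(k,l)$ are available, with $k,m\ge1$, so is $(k+m-1,l)$. Indeed, $R^{k+m-1}[x]\subseteq R^k[x]$.
\item[(c)] If $(c,0)$ and $(k+1,l)$ are available, so is $(k,c+l)$. For let $y\in R^k[x]$, $x'\in R^c[x]$, and $z\in R^l[x']$. Then $Rx'x$, so $y\in R^{k+1}[x']$ and $Ryz$.
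\end{itemize}
Some pair $(k,m)$ with $k\ge1$ and $k+m\ge2$ is available. For if $H$ supplies none directly, then it supplies $(1,0)$ and $(0,m)$ with $m\ge2$, and (b) gives $(m,0)$.

We claim that $(1,2)$ is available. If $e=m-k\ge1$, then (a) gives $(1,e+1)$ and $(0,e)$, (b) gives $(e,e+1)$, and (a) gives $(1,2)$. If $m\le k$ and $k\ge2$, then (a) gives $(k-m,0)$, (c) gives $(k-1,k)$, and (a) gives $(1,2)$. In the remaining case $k=m=1$. Then for deep $x$, the relations $Rxy$, $Rxy'$, and $Ry'z$ give first $Ry'y$ and then $Ryz$.

Choose $J$ such that $(J,1,2)$ holds. This means that $R[y]=R^2[x]$ for all $J$-deep $x$ and $y\in R[x]$, and the first assertion follows by induction on $t$. Finally, let $(j,k,m)\in H$ with $m\ne k+1$, and increase $J$ so that $J\ge j$. Any $z\in R^m[x]$ belongs also to $R^{k+1}[x]$, so $R^{m+1}[x]=R[z]=R^{k+2}[x]$.
\end{proof}

\begin{lem}\label{l:finite}
Each $H\subseteq\N^3$ has a finite subset $H_0$ of the same kind with $\Fr(H_0)=\Fr(H)$.
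\end{lem}
\begin{proof}
The triple $(j,k,m)$ always implies $(j+1,k,m)$, which settles the local case. Otherwise, choose a finite $H_1\subseteq H$ of the same kind that is graded only if $H$ is, and argue in $\Fr(H_1)$.

If $H_1$ is not graded, then it is forward or Lemma~\ref{l:fork} supplies $a<b$. Either way, there are $t_0,e\ge1$ with $R^{t+e}\subseteq R^t$ for all $t\ge t_0$. So a triple implies any triple obtained by adding $e$ to a coordinate that is at least $t_0$. Partition $H$ into finitely many parts according to the coordinates below $t_0$ and the residues modulo $e$ of the others. By Dickson's lemma, each part has finitely many minimal elements in the componentwise order, and these imply the rest.

If $H$ is graded, then it is forking, and $(j,k,k+1)$ implies $(j,k+1,k+2)$ for $k\ge J$. For let $x$ be $j$-deep, $y'\in R^k[x]$, $z'\in R^{k+1}[x]$, $Ry'y$, and $Rz'z$. Then $Ry'z'$ and $y'$ is $J$-deep, so $R[y]=R[z']$ and $Ryz$. Dickson's lemma applies again.
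\end{proof}

\section{Completeness}

In this section we fix $H$, a formula $\f$, and a finite set $X$ of variables that includes $p_0$ and the variables of $\f$. Only formulas over $X$ will be evaluated.

\subsection{A Canonical Model}

Identify formulas $\p,\chi$ if $\vdash_H\p\to\chi$ and $\vdash_H\chi\to\p$, and let $[\p]\le[\chi]$ if $\vdash_H\p\to\chi$. By Theorem~\ref{t:dms}, (mp), and (nec), the classes form a partially ordered abelian group in which $[\p]\ge0$ if and only if $\vdash_H\p$. It carries a monotone operation $\bo$ satisfying $\bo a+\bo b\le\bo(a+b)$ and $\bo(na)=n\bo a$ for $n\in\N$. By (con$_n$), $na\ge0$ implies $a\ge0$ for $n\ge1$. The group therefore embeds into a countable partially ordered $\Q$-vector space $A$ of fractions $[\p]/n$, where $\bo([\p]/n):=[\bo\p]/n$. Let $K=\{a\in A:a\ge0\}$.

Let $\F$ be either $\R$ or a fixed ultrapower $\sR$ of $\R$ by a non-principal ultrafilter on $\N$. If $Y,Z\subseteq\F$ are non-empty and countable with $Y\le Z$, then some element of $\F$ lies between them; for $\sR$ this follows from $\aleph_1$-saturation. Nothing more is needed for the usual proof of the Hahn--Banach theorem. A map $f$ is \emph{superlinear} if $f(a+b)\ge f(a)+f(b)$ and $f(qa)=qf(a)$ for rational $q\ge0$.

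\begin{lem}\label{l:hb}
Let $B$ be a countable $\Q$-vector space, $f\colon B\to\F$ superlinear, and $a\in B$. Then there is a $\Q$-linear map $t\colon B\to\F$ with $t\ge f$ and $t(a)=f(a)$.
\end{lem}
\begin{proof}
Put $t(qa)=qf(a)$ for $q\in\Q$. This dominates $f$ on $\Q a$, since $f(a)+f(-a)\le0$. Suppose that $t$ dominates $f$ on a subspace $B'$ and $c\notin B'$. For $b,b'\in B'$, we have $f(b+c)+f(b'-c)\le t(b+b')$, that is,
\[
f(b+c)-t(b)\le t(b')-f(b'-c).
\]
Choosing $t(c)$ between all the left and all the right sides extends $t$ to $B'+\Q c$, still dominating $f$. Countably many such steps exhaust $B$.
\end{proof}

A \emph{witnessed $\F$-model} is defined like a model, except that values lie in $\F$, they need not be bounded, and every infimum in the clause for $\bo$ must exist and be attained. An \emph{$\F$-state} is a $\Q$-linear map $s\colon A\to\F$ that is non-negative on $K$. On the set of $\F$-states, let
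\[
Rst\ :\Longleftrightarrow\ s(\bo a)\le t(a)\text{ for all }a\in A,\qquad V(p,s):=s([p]).
\]

\begin{lem}\label{l:canonical}
This defines a witnessed $\F$-model on a frame in $\Fr(H)$, and $V(\p,s)=s([\p])$ for every formula $\p$ and $\F$-state $s$.
\end{lem}
\begin{proof}
For a state $s$, the map $f(a)=s(\bo a)$ is superlinear and non-negative on $K$. Every linear $t\ge f$ is therefore a state with $Rst$. By Lemma~\ref{l:hb}, $R$ is serial and $s(\bo a)=\min\{t(a):Rst\}$. The formula for $V$ follows by induction. Now let $(j,k,m)\in H$, $s\in R^j[s_0]$, $t\in R^k[s]$, and $u\in R^m[s]$. For every $\p$,
\[
0\le V(\bo^j(\di^k\bo\p\to\bo^m\p),s_0)\le V(\bo^m\p,s)-V(\di^k\bo\p,s)\le u([\p])-t(\bo[\p]).
\]
Hence $Rtu$.
\end{proof}

\begin{lem}\label{l:nonstandard}
If $\not\vdash_H\p$, then $\p$ takes a negative value in a witnessed $\sR$-model on a frame in $\Fr(H)$.
\end{lem}
\begin{proof}
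Enumerate $K$ as $k_1,k_2,\dots$. The element $[\p]$ is not a non-negative rational combination of $k_1,\dots,k_n$. So by Farkas' lemma there is a linear map $s_n\colon A\to\Q$ that is non-negative on $k_1,\dots,k_n$ and has $s_n([\p])=-1$. The sequence $(s_n)$ determines an $\sR$-state $s$ with $s([\p])=-1$, and Lemma~\ref{l:canonical} applies.
\end{proof}

\subsection{Local and Forking Classes}\label{ss:finite}

Let $H$ be local or forking. Let $\f$ have modal depth $d$ and boxed subformulas $\bo\p_1,\dots,\bo\p_n$; adding $\bo\0$ to $\f$ if necessary, we may assume that $n\ge1$. We define a set $U$ with a root $o$ and maps $w_1,\dots,w_n\colon U\to U$, where $w_i(u)$ is to serve as a witness for $\bo\p_i$ at $u$.
\begin{itemize}
\item If $H$ is local, then $U$ is the set of finite words over $\{1,\dots,n\}$, the root is the empty word, and $w_i(u)=ui$.
\item If $H$ is forking, take $J$ from Lemma~\ref{l:fork}. Then $U$ consists of the words of length at most $J$, with the empty word as root, and the points $(x,t,i)$, where $x$ is a word of length $J$, $t\ge1$, and $1\le i\le n$. We put $w_i(x)=xi$ if $|x|<J$, $w_i(x)=(x,1,i)$ if $|x|=J$, and $w_i(x,t,i')=(x,t+1,i)$. If $H$ is not graded, we keep only the points with $t<b$ and redefine $w_i(x,b-1,i')=(x,a,i)$.
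\end{itemize}
Let $S$ be the least relation on $U$ that contains all pairs $(u,w_i(u))$ and satisfies $H$, so that $\langle U,S\rangle\in\Fr(H)$. Call $(u,\p)$ \emph{relevant} if $\p$ is a subformula of $\f$ and the $S$-distance from $o$ to $u$ plus the modal depth of $\p$ is at most $d$. The system $L(\f)$ has an unknown $v(u,\p)$ for each relevant pair, and consists of $v(o,\f)<0$ together with the following conditions, whenever the pair on the left is relevant:
\begin{align*}
v(u,\p\to\chi)&=v(u,\chi)-v(u,\p),\\
v(u,\bo\p_i)&=v(w_i(u),\p_i),\\
v(u,\bo\p_i)&\le v(u',\p_i)\quad\text{for all }u'\in S[u].
\end{align*}
The pairs on the right are then also relevant.

\begin{lem}\label{l:size}
The system $L(\f)$ is finite. For fixed finite $H$, it can be computed in exponential time if $H$ is local, and in polynomial time if $H$ is forking.
\end{lem}
\begin{proof}
If $H$ is local, then $S$ is contained in the reflexive symmetric closure of the tree. So only words of length at most $d$ occur in relevant pairs. By $(\ast)$, every edge-preserving map between two such trees, for any values of $n$, preserves $S$. Hence $S$ consists of the tree edges, the loops at words of length at least $j_1$, and the reversed edges into words of length at least $j_2$, where $j_1,j_2\in\N\cup\{\infty\}$ depend only on $H$.

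If $H$ is forking and not graded, then $U$ is finite and of polynomial size. If $H$ is graded, give a word $x$ the level $|x|$ and $(x,t,i)$ the level $J+t$. The relation of being exactly one level higher satisfies $H$, and so contains $S$. Hence only the polynomially many points of level at most $d$ occur in relevant pairs, and the restriction of $S$ to these points is generated within them. In both cases, the closure under finitely many fixed triples takes polynomial time.
\end{proof}

\begin{prop}\label{p:finitary}
If $H$ is local or forking, then the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\vdash_H\f$.
\item[\rm(2)] $\models_H\f$.
\item[\rm(3)] $L(\f)$ has no solution in $\R$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$ is soundness. For $(2)\Rightarrow(3)$, let $v$ be a solution. Put $V(p,u)=v(u,p)$ for relevant pairs and $V(p,u)=0$ otherwise. This is a model on $\langle U,S\rangle$, and $V(\p,u)=v(u,\p)$ for all relevant pairs by induction on $\p$. So $V(\f,o)<0$.

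For $(3)\Rightarrow(1)$, suppose that $\not\vdash_H\f$. By Lemma~\ref{l:nonstandard}, $\f(r)<0$ at a world $r$ of a witnessed $\sR$-model on a frame $\langle W,R\rangle\in\Fr(H)$. We define $h\colon U\to W$ with $h(o)=r$ such that $h(w_i(u))$ minimizes $\p_i$ over $R[h(u)]$ for all $u$ and $i$. On words, this is done by recursion. In the forking case, $h(x)$ is $J$-deep for each word $x$ of length $J$. By Lemma~\ref{l:fork}, $R^t[h(x)]$ is the successor set of every world in $R^{t-1}[h(x)]$, so we may let $h(x,t,i)$ minimize $\p_i$ over $R^t[h(x)]$. The equation $R^a[h(x)]=R^b[h(x)]$ takes care of the redefined values of $w_i$.

By $(\ast)$, $h$ preserves $S$. Hence $v(u,\p):=V(\p,h(u))$ solves $L(\f)$ in $\sR$. A finite system of linear inequations with rational coefficients that is solvable in $\sR$ is solvable in $\R$.
\end{proof}

\subsection{Forward Classes}

For forward sets we need the following infinitary rule, which clearly preserves validity in a model:
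\[
\frac{\{n\f+\p: n\in\N\}}{\f}\ \text{(arch)}
\]
One application at the end of a derivation turns out to be enough.

\begin{prop}\label{p:arch}
If $H$ is forward, then $\models_H\f$ if and only if there is a formula $\p$ such that $\vdash_H n\f+\p$ for all $n\in\N$.
\end{prop}
\begin{proof}
We first show that the subspace $I=K-K$ of $A$ has an \emph{order unit}: an element $v\in K$ such that each $b\in I$ lies below a multiple of $v$. With $N$ as in~\eqref{e:forward}, let
\[
\theta=\sum_{p\in X}\sum_{t<N}(\di^tp-\bo^tp),\qquad I_0=\{b\in A: -n[\theta]\le b\le n[\theta]\text{ for some }n\in\N\}.
\]
Consider a formula $\chi$ with $L$ occurrences of variables. Replace each occurrence of a variable $p$ that lies under exactly $t$ boxes by $\bo^{t'}p$, with $t'$ as in~\eqref{e:forward}, and delete the original boxes. Call the result $\chi^\circ$. In a witnessed model on a frame of $\Fr(H)$, the values of $p$ on $R^t[x]$ lie within $\theta(x)$ of $\bo^{t'}p(x)$. An induction over the subformula occurrences of $\chi$ then gives $|\chi(x)-\chi^\circ(x)|\le L\theta(x)$. So $[\chi]-[\chi^\circ]\in I_0$ by Lemma~\ref{l:nonstandard}. The elements $[\chi^\circ]$ lie in the span of finitely many elements $[\bo^{t}p]$, and hence $I_0$ has finite codimension in $A$. Therefore $I$ is spanned by $I_0$ and finitely many $b_1,\dots,b_l\in K$, and $v=[\theta]+b_1+\dots+b_l$ is an order unit.

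Suppose now that $\models_H\f$, and let $a=[\f]$. Then $s(a)\ge0$ for every $\R$-state $s$. To see this, take the witnessed $\R$-model of Lemma~\ref{l:canonical}. The values of $p$ on $R^t[s]$ lie between $\bo^tp(s)$ and $\di^tp(s)$. So resetting all variables to $0$ at worlds whose distance from $s$ exceeds the modal depth of $\f$ gives a bounded valuation, without changing $\f(s)$.

Every linear map $A\to\Q$ that vanishes on $I$ is a state, so $a\in I$. If $v=0$, then $a=0$ and we may take $\p=\0$. Otherwise, $f(b)=\sup\{q\in\Q:qv\le b\}$ defines a superlinear map $I\to\R$ that is non-negative on $K$. By Lemma~\ref{l:hb}, there is a linear map $s\ge f$ on $I$ with $s(a)=f(a)$, and any linear extension of $s$ to $A$ is a state. Hence $f(a)\ge0$, which gives $na+v\ge0$ for all $n\in\N$. It remains to choose $\p$ such that $[\p]$ is a positive integer multiple of $v$. The converse follows by soundness.
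\end{proof}

\section{Complexity}

We now determine the complexity of deciding $\models_H\f$ for a fixed set $H$. Coefficients in formulas are written in unary, as the language requires.

\subsection{Upper Bounds and Forking Classes}

\begin{prop}\label{p:upper}
Validity in $\Fr(H)$ is in {\rm P} if $H$ is forking, in {\rm EXPTIME} if $H$ is local, and in $\Pi^0_1$ if $H$ is forward.
\end{prop}
\begin{proof}
By Lemma~\ref{l:finite}, we may assume that $H$ is finite. The first two bounds follow from Lemma~\ref{l:size} and Proposition~\ref{p:finitary}, as linear programming is in P~\cite{Kha79}.

Let $H$ be forward and let $\f$ contain $c$ connectives. A \emph{$B$-labelling} of a frame assigns an integer $v(\p,x)\in[-B,B]$ to each subformula $\p$ of $\f$ and world $x$, in such a way that
\[
|v(\p\to\chi,x)-v(\chi,x)+v(\p,x)|\le1,\qquad v(\bo\p,x)=\min\{v(\p,y):y\in R[x]\}.
\]
We claim that $\not\models_H\f$ if and only if, for some $B$, a frame in $\Fr(H)$ has a $B$-labelling with $v(\f,x)<-c$ at some $x$. Given a countermodel, scale it so that $\f(x)<-c$ and take the integer parts of all values. Conversely, using the labels of the variables as a valuation gives $|V(\f,x)-v(\f,x)|\le c$.

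For fixed $B$, introduce a classical propositional letter for each statement ``$\p$ has label $i$''. Seriality and the conditions on a labelling at one world are expressed by a classical modal formula. By~\eqref{e:forward}, which does not depend on seriality, imposing this formula up to distance $N$ from $x$ imposes it on the subframe generated by $x$. So the existence of the required $B$-labelling is an instance of classical modal satisfiability over the (not necessarily serial) frames satisfying $H$. This is decidable for every class defined by finitely many universal Horn sentences~\cite{MOK15}. Hence the non-valid formulas are recursively enumerable.
\end{proof}

\begin{prop}\label{p:phard}
Validity in $\Fr(H)$ is {\rm P}-hard under logarithmic space reductions, for every $H$.
\end{prop}
\begin{proof}
Given integer vectors $a_1,\dots,a_n,b$ in unary, it is P-hard to decide whether $b=\sum_i\lambda_ia_i$ for some $\lambda_1,\dots,\lambda_n\in[0,1]$. Indeed, the circuit value problem~\cite{Lad75} is expressed by fixing the inputs and the output, writing $g+h=1$ for a negation gate, and writing $g\le h$, $g\le h'$, $g\ge h+h'-1$ for a conjunction gate, with slack variables in $[0,1]$. For a vector $p$ of variables, consider
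\[
\textstyle \bo(b\cdot p)+\bo\big((\sum_ia_i-b)\cdot p\big)-\sum_i\bo(a_i\cdot p).
\]
If such $\lambda_i$ exist, then the first two terms are at least $\sum_i\lambda_i\bo(a_i\cdot p)$ and $\sum_i(1-\lambda_i)\bo(a_i\cdot p)$, so the formula is valid. Otherwise, separation gives a vector $z$ with $b\cdot z<\sum_i\min(0,a_i\cdot z)$. The formula then fails on two worlds with the universal relation, where $p$ has the values $z$ and $0$. This frame belongs to $\Fr(H)$.
\end{proof}

\subsection{Local Classes}

Our starting point is a normal form of the powering problem for monotone programs, which was proved EXPTIME-complete by Balaji et al.~\cite{BKNPS19}. We give a direct proof for this normal form, using the tape encoding of Siegelmann and Sontag~\cite{SS95}. Maxima of vectors, and $x^+=\max(x,0)$, are taken componentwise.

\begin{lem}\label{l:powering}
The following problem is {\rm EXPTIME}-hard. The input consists of $n,M\ge1$ in unary, a vector $\zeta_0\in\{0,1\}^d$, and $d\times d$ matrices $P,Q$ whose entries are non-negative integer multiples of $1/M$ and together sum to at most $1/2$. With $\zeta_{t+1}=\max(P\zeta_t,Q\zeta_t)$ and $T=2^n$, the question is whether $\zeta_{T,1}\le\zeta_{T,2}$.
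\end{lem}
\begin{proof}
It is EXPTIME-hard to decide whether a given deterministic Turing machine with tape alphabet $\{0,1\}$, started on the all-zero tape, accepts, given that it reaches an absorbing accepting or rejecting state within $2^k$ steps ($k$ in unary). Code a half-tape $b_1b_2\dots$ by $s=\sum_i2b_i4^{-i}\in[0,2/3]$. Then $b_1=(4s-1)^+-(4s-2)^+$, removing $b_1$ gives $4s-2b_1$, and prefixing $b$ gives $s/4+b/2$. Represent a configuration by the constant $1$, an indicator for each state, and the codes of the two half-tapes.

One step is computed by four maps of the form $x\mapsto(Dx)^+$. The first copies the configuration and computes $(4s-1)^+$ and $(4s-2)^+$ for both codes. For the second, consider each combination of a state and two leading bits. Let $g$ be the sum of the three corresponding indicators minus $3$, and let $\ell,\ell'$ be the affine expressions for the new codes under this combination. Their values are at most $4$. The second map copies the constant and computes $(1+g)^+$, $(\ell+4g)^+$, and $(\ell'+4g)^+$, which vanish except for the combination that actually occurs. The third map adds these up to form the next configuration, and the fourth is the identity.

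Placing the four layers side by side, with zeros in the inactive layers, gives one iteration $x_{t+1}=(Dx_t)^+$. Here $x_0$ is a $0$--$1$ vector and the entries of $D$ come from a fixed finite set of rationals. With $n=k+2$, the machine accepts if and only if the coordinate of $x_T$ for the rejecting state is at most $0$. Write $D=D^+-D^-$ with $D^\pm\ge0$, and define
\[
P(a,b)=(D^+a+D^-b,\ D^-a+D^+b),\qquad Q(a,b)=(D^-a+D^+b,\ D^-a+D^+b).
\]
Starting from $\zeta_0=(x_0,0)$, we obtain $\zeta_t=(a_t,b_t)$ with $a_t-b_t=x_t$. It remains to reorder the coordinates and divide $P$ and $Q$ by a suitable integer of polynomial magnitude, which only rescales each $\zeta_t$.
\end{proof}

\begin{prop}\label{p:exphard}
If $H$ is local, then validity in $\Fr(H)$ is {\rm EXPTIME}-hard.
\end{prop}
\begin{proof}
Given an instance of the problem in Lemma~\ref{l:powering}, we construct in polynomial time a formula that is valid in all frames if $\zeta_{T,1}\le\zeta_{T,2}$, and fails on a reflexive symmetric frame otherwise. The formula describes a sequence $s_0,\dots,s_T$ by repeated bisection. Each $s_t$ consists of three non-negative vectors $z_t,\alpha_t,\beta_t$ of length $d$. The vectors $z_t$ bound $\zeta_t$ from above, and the row vectors $\alpha_t,\beta_t$ solve the dual linear program, which bounds $\zeta_{T,1}$ from below.

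\smallskip\noindent\emph{The constraints.} For $1\le i\le n+1$, the variables of \emph{level} $i$ include two vectors $u^i,v^i$ of length $3d$, with blocks $u^i_z,u^i_\alpha,u^i_\beta$ and $v^i_z,v^i_\alpha,v^i_\beta$. Level $1$ also has a variable $\delta$. Each level $i\ge2$ also has variables $e^i_0,e^i_1$ and vectors $l^i,m^i,r^i$ of length $3d$, whose components form a set $C^i$. We read an inequation $\p\ge\chi$ as the formula $\p-\chi$ and an equation as two inequations, and we treat vectors componentwise. Let $\Gamma_i$ consist of:
\begin{itemize}
\item[(i)] for $i\le n$: \ $\di l^{i+1}=u^i$ and $\di r^{i+1}=v^i$;
\item[(ii)] for $i\le n$ and $\sigma\in\{0,1\}$: \ $\di\big(\sum_{c\in C^{i+1}}c-e^{i+1}_\sigma\big)\ge\sum_{c\in C^{i+1}}\di c$;
\item[(iii)] for $i\ge2$: \ $e^i_0\ge\pm(u^i-l^i)$, $e^i_0\ge\pm(v^i-m^i)$, $e^i_1\ge\pm(u^i-m^i)$, and $e^i_1\ge\pm(v^i-r^i)$;
\item[(iv)] for $i=1$: \ $u^1_z\ge\delta\zeta_0$ and $v^1_\alpha+v^1_\beta\le(\delta,0,\dots,0)$;
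\item[(v)] for $i=n+1$: \ $v^i_z\ge Pu^i_z$, $v^i_z\ge Qu^i_z$, and $u^i_\alpha+u^i_\beta\le v^i_\alpha P+v^i_\beta Q$.
\end{itemize}
The formulas in (v) are multiplied by $M$ to clear denominators. Let $\chi=v^1_{z,2}-(u^1_\alpha+u^1_\beta)\zeta_0$ and $\kappa=22n(d+1)$.

\smallskip\noindent\emph{Claim. Let $\zeta_{T,1}\le\zeta_{T,2}$ and $\e>0$. Suppose that all variables are non-negative in a model, and that $\gamma>-\e$ on $R^i[x_0]$ for all $i$ and $\gamma\in\Gamma_i$. Then $\chi\ge-\kappa\e$ on $R[x_0]$.}

\smallskip
Let $y\in R^i[x_0]$ with $1\le i\le n$. By (ii), $y$ has successors $y_0,y_1$ such that
\[
\textstyle e^{i+1}_\sigma(y_\sigma)+\sum_{c\in C^{i+1}}\big(\di c(y)-c(y_\sigma)\big)<\e\qquad(\sigma=0,1),
\]
and all these summands are non-negative. By (i) and (iii), in the maximum norm, $u^{i+1}(y_0)$ is within $4\e$ of $u^i(y)$, and $v^{i+1}(y_1)$ is within $4\e$ of $v^i(y)$. Also, both $v^{i+1}(y_0)$ and $u^{i+1}(y_1)$ are within $3\e$ of $\di m^{i+1}(y)$.

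Iterating from $x\in R[x_0]$ gives a binary tree with leaves numbered $0,\dots,T-1$. Put $s_0=u^1(x)$ and $s_T=v^1(x)$. For $0<t<T$, let $s_t=\di m^{i+1}(y)$, where $y$, at level $i$, is the last common ancestor of the leaves $t-1$ and $t$. At leaf $t$, the values of $u^{n+1}$ and $v^{n+1}$ are within $4n\e$ of $s_t$ and $s_{t+1}$. Write $s_t=(z_t,\alpha_t,\beta_t)$, $\mu_t=\alpha_t+\beta_t$, and $\eta=11n\e$. The absolute values of the coefficients of each inequation in (v) sum to at most $5/2$. So, componentwise,
\[
z_{t+1}\ge\max(Pz_t,Qz_t)-\eta,\qquad \mu_t\le\alpha_{t+1}P+\beta_{t+1}Q+\eta.
\]
The first inequation and (iv) give $z_t\ge\delta(x)\zeta_t-2\eta$ by induction. The second and (iv) give
\[
\mu_t\zeta_t\le\mu_{t+1}\zeta_{t+1}+\eta\|\zeta_t\|_1\quad(t<T),\qquad \mu_T\zeta_T\le\delta(x)\zeta_{T,1}+\eta\|\zeta_T\|_1.
\]
Since $\|\zeta_t\|_1\le2^{-t}d$, we obtain $\mu_0\zeta_0\le\delta(x)\zeta_{T,1}+2d\eta$. Hence
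\[
\chi(x)=z_{T,2}-\mu_0\zeta_0\ge\delta(x)(\zeta_{T,2}-\zeta_{T,1})-(2d+2)\eta\ge-\kappa\e,
\]
which proves the claim.

\smallskip\noindent\emph{The formula.} Each constraint $\gamma$ is a linear combination of variables and diamonds of linear combinations of variables. Let $\gamma^\sharp$ result from replacing all coefficients by their absolute values. Define
\[
\f_0=\bo\chi+\kappa\sum_{i=1}^{n+1}\sum_{\gamma\in\Gamma_i}\big(2\bo^i\gamma^\sharp-\bo^i\gamma\big),
\]
and obtain $\f$ from $\f_0$ by substituting $\di p-\bo p$ for each variable $p$ introduced above. The size of $\f$ is polynomial.

If all variables are non-negative, then $|\gamma(x)|\le\gamma^\sharp(x)$ at every world $x$. So each summand $2\bo^i\gamma^\sharp-\bo^i\gamma$ is at least $\max(0,-\bo^i\gamma)$. If $\zeta_{T,1}\le\zeta_{T,2}$, the claim therefore applies to every $\e$ greater than the value of the double sum at $x_0$, and gives $\f_0(x_0)\ge0$. Since $\di p-\bo p$ is always non-negative, $\f$ is valid in all frames.

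\smallskip\noindent\emph{The countermodel.} Suppose that $\zeta_{T,1}>\zeta_{T,2}$. Put $z_t=\zeta_t$ and $\mu_T=(1,0,\dots,0)$. For $t=T,\dots,1$, split $\mu_t$ as $\alpha_t+\beta_t$, assigning each coordinate to $\alpha_t$ if $P\zeta_{t-1}$ attains the maximum in that coordinate and to $\beta_t$ otherwise, and let $\mu_{t-1}=\alpha_tP+\beta_tQ$. Put $\alpha_0=\mu_0$, $\beta_0=0$, and $s_t=(z_t,\alpha_t,\beta_t)$. Then $\mu_0\zeta_0=\mu_T\zeta_T=\zeta_{T,1}$.

Take a tree whose root $x_0$, at height $0$, has one child, and which is then full binary up to height $n+2$. Let $R$ be the reflexive symmetric closure of its edge relation. The nodes of heights $1,\dots,n+1$ correspond to the intervals obtained by repeatedly bisecting $[0,T]$. We specify \emph{intended values} for the variables of level $i$ at each node of height $i$, with interval $[t,t']$, as follows.
\begin{itemize}
\item We set $u^i=s_t$ and $v^i=s_{t'}$, and $\delta=1$ if $i=1$.
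\item The vectors $l^i,m^i,r^i$ are the terms of the sequence $(s_t)$ at the left end, midpoint, and right end of the parent's interval.
\item The values $e^i_0,e^i_1$ are the least ones satisfying (iii). Thus $e^i_0=0$ at left children and $e^i_1=0$ at right children.
\end{itemize}
For $p$ of level $i$, let $V(p,y)$ be the intended value of $p$ at the parent of $y$ if $y$ has height $i+1$, and $0$ otherwise. Then $\di p-\bo p$ takes the intended values at height $i$ and vanishes at smaller heights.

The set $R^i[x_0]$ consists of the nodes of height at most $i$. After the substitution, each $\gamma\in\Gamma_i$ is non-negative at height $i$, and both $\gamma$ and $\gamma^\sharp$ vanish at smaller heights. So the double sum vanishes at $x_0$, and $\f(x_0)\le\zeta_{T,2}-\zeta_{T,1}<0$.
\end{proof}

\subsection{Forward Classes}

An instance of the \emph{infinite Post correspondence problem} is a finite family $(g_a,h_a)_{a\in\Sigma}$ of pairs of non-empty words over $\{0,1\}$. A \emph{solution} is an infinite word $w=a_1a_2\dots$ over $\Sigma$ such that $g_{a_1}g_{a_2}\dots=h_{a_1}h_{a_2}\dots$. The existence of a solution is $\Pi^0_1$-complete~\cite{Fin15}. By listing each pair twice, we may assume that a solvable instance has a solution in which consecutive letters differ.

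We first translate an instance into a problem about positive matrices, removing negative entries by a standard device from automata theory (cf.~\cite{Tur69}). Given matrices $A_a$ and an infinite word $w=a_1a_2\dots$, we write
\[
\ell_w=\sum_{t\ge0}2^{-t}\,(1,0,\dots,0)\,A_{a_t}\cdots A_{a_1}.
\]

\begin{lem}\label{l:matrices}
From an instance one can compute rational $12\times12$ matrices $A_a$ $(a\in\Sigma)$ with entries in $[1/120,1/40]$ and an integer vector $z_0\ge0$ such that $\ell_wz_0\ge10/9$ for all $w$, with equality if and only if $w$ is a solution.
\end{lem}
\begin{proof}
For a finite or infinite binary word $u$, let $\val(u)=\sum_iu_i480^{-i}$. This map is injective on infinite words. Given $w$, let $G_t=g_{a_1}\dots g_{a_t}$ and $H_t=h_{a_1}\dots h_{a_t}$, and put
\[
D_t=\val(G_t)-\val(H_t),\qquad r_t=480^{-|G_t|},\qquad s_t=480^{-|H_t|}.
\]
With $a=a_{t+1}$, we have
\[
D_{t+1}=D_t+\val(g_a)r_t-\val(h_a)s_t,\qquad r_{t+1}=480^{-|g_a|}r_t,\qquad s_{t+1}=480^{-|h_a|}s_t.
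\]
Let $D_{-1}=0$ and $\xi_t=(D_t^2-D_{t-1}^2,\ D_tr_t,\ D_ts_t,\ r_t^2,\ r_ts_t,\ s_t^2)$. Expanding the products gives $\xi_{t+1}=M_a\xi_t$, where $M_a$ depends only on $a$. Since $\val(g_a),\val(h_a)\le1/479$, the entries of $M_a$ have absolute value at most $1/120$. Let $E$ be the $6\times6$ matrix with all entries $1/60$, let $\mathbf{1}$ be the all-ones vector, and put
\[
A_a=\begin{pmatrix}E+M_a&E-M_a\\E-M_a&E+M_a\end{pmatrix},\qquad z_0=(\mathbf{1}+\xi_0,\ \mathbf{1}-\xi_0),
\]
noting that $\xi_0=(0,0,0,1,1,1)$. By induction,
\[
A_{a_t}\cdots A_{a_1}z_0=(5^{-t}\mathbf{1}+2^t\xi_t,\ 5^{-t}\mathbf{1}-2^t\xi_t).
\]
So $\ell_wz_0=10/9+\lim_tD_t^2$, and the limit is $0$ exactly when $w$ is a solution.
\end{proof}

All row and column sums of $A_a$ are at most $3/10$. Hence $\ell_w\ge0$ and $\|\ell_w\|_1\le2$, and we have $\ell_{bw}=(1,0,\dots,0)+\frac12\ell_wA_b$ for $b\in\Sigma$.

Let $o\notin\Sigma$ be a start symbol. Take variables $\delta$ and $y_a$ for $a\in\Sigma\cup\{o\}$, and a vector $q_a$ of twelve variables for each $a\in\Sigma$. Let $q_o$ be the vector of formulas $\delta z_0$. The set $\Gamma$ consists of the formulas
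\[
\gamma_{ab0}=q_{a,1}+\tfrac12\di y_b-y_a,\qquad \gamma_{abj}=\gamma_{ab0}+(A_bq_a)_j-\di q_{b,j}\quad(1\le j\le12),
\]
for $a\in\Sigma\cup\{o\}$ and $b\in\Sigma\setminus\{a\}$. Let $\chi=\frac{10}{9}\delta-y_o$.

\begin{lem}\label{l:global}
\begin{enumerate}
\item[\rm(a)] Suppose that the instance is solvable. If $\e\ge0$ and all formulas of $\Gamma$ are at least $-\e$ throughout a model, then $\chi\ge-2\e$ throughout that model.
\item[\rm(b)] Suppose that it is unsolvable. Then $\Gamma$ is valid and $\chi$ is not valid in some model on a partial order that has a least element, and a greatest element at which all variables vanish.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $a_1a_2\dots$ be a solution in which consecutive letters differ. Put $a_0=o$ and $w_t=a_{t+1}a_{t+2}\dots$, and let $\sigma_t$ be the supremum of $y_{a_t}-\ell_{w_t}q_{a_t}$ over the model. The sequence $(\sigma_t)$ is bounded. Fix $t$ and write $a=a_t$, $b=a_{t+1}$, and $\ell=\ell_{w_{t+1}}$. Form the convex combination of the $\gamma_{abj}$ with weight $\ell_j/2$ for $j\ge1$ and the remaining weight for $j=0$. At every world, this gives
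\[
y_a-\ell_{w_t}q_a\le\tfrac12\big(\di y_b-\ell\,\di q_b\big)+\e\le\tfrac12\di(y_b-\ell q_b)+\e\le\tfrac12\sigma_{t+1}+\e,
\]
where the second step uses $\ell\ge0$. So $\sigma_t\le\frac12\sigma_{t+1}+\e$ for all $t$, and hence $\sigma_0\le2\e$. Finally, $\ell_{w_0}q_o=\frac{10}{9}\delta$.

(b) For $z\ge0$, let $F(z)=\inf_w\ell_wz$, so that $F(z)\le z_1+\frac12F(A_bz)$ for each $b\in\Sigma$. The map $w\mapsto\ell_wz_0$ is continuous on the compact space $\Sigma^\omega$, and so $F(z_0)>10/9$.

The worlds are the finite words over $\Sigma$ under the prefix order, together with a greatest element $\infty$. The \emph{type} of a word is its last letter, or $o$ for the empty word, and $\infty$ has no type. For $x=a_1\dots a_t$, let $z(x)=A_{a_t}\cdots A_{a_1}z_0$. Let $\delta$ be $1$ at the empty word and $0$ elsewhere. Define first the $q_a$ and then the $y_a$ by
\[
\begin{array}{lll}
q_a(x)=z(x), & y_a(x)=F(z(x)) & \text{if $x$ has type $a$},\\[2pt]
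q_a(x)=0, & y_a(x)=-\max_{b\in\Sigma,\,j}\di q_{b,j}(x) & \text{otherwise}.
\end{array}
\]
This agrees with $q_o=\delta z_0$. The valuation is bounded and vanishes at $\infty$, and $\chi$ is negative at the empty word.

If $x$ does not have type $a$, then $\gamma_{abj}(x)\ge0$ because $\di y_b(x)\ge y_b(\infty)=0$. Suppose that $x$ has type $a\ne b$. Each entry of $z(xb)$ is at least $\|z(x)\|_1/120$. If $x'$ extends $x$ by two or more letters, then each entry of $z(x')$ is at most $\frac1{40}\cdot\frac3{10}\|z(x)\|_1$, which is no larger. Hence $\di q_b(x)=z(xb)=A_bq_a(x)$, and for all $j$,
\[
\gamma_{abj}(x)=\gamma_{ab0}(x)\ge z(x)_1+\tfrac12F(A_bz(x))-F(z(x))\ge0.\qedhere
\]
\end{proof}

\begin{prop}\label{p:pihard}
If $H$ is forward, then validity in $\Fr(H)$ is $\Pi^0_1$-hard.
\end{prop}
\begin{proof}
We first construct a formula $\f$ that is valid in all transitive frames if the instance is solvable, and fails on a partial order otherwise. Let $\hat\p$ result from $\p$ by substituting $p-\bo\di p$ for each variable $p$ of $\Gamma$ and $\chi$. Let $\theta$ be the sum of $\di p-\bo p$ over these variables. Choose $L\in\N$ bounding the sum of the absolute values of the coefficients in each $\gamma\in\Gamma$, and define
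\[
\f=\bo\hat\chi+2\sum_{\gamma\in\Gamma}\big(2L\bo\theta-\bo\hat\gamma\big).
\]

Consider a transitive model, a world $x_0$, and $y\in R[x_0]$. The set $R[y]$ is non-empty, closed under $R$, and contained in $R[x_0]$. On this set, both $p$ and $\bo\di p$ lie between $\bo p(y)$ and $\di p(y)$. So $|\hat p|\le\theta(y)$, and hence $\hat\gamma\le L\theta(y)$, on $R[y]$. Taking the infimum over $y$ gives $\bo\hat\gamma(x_0)\le L\bo\theta(x_0)$. Since also $\bo\theta(x_0)\ge0$, each summand in $\f$ is at least $\max(0,-\bo\hat\gamma)$ at $x_0$. Let $\e$ be the value of the sum at $x_0$. Then $\hat\gamma\ge-\e$ on $R[x_0]$ for all $\gamma\in\Gamma$. If the instance is solvable, apply Lemma~\ref{l:global}(a) to the subframe $R[x_0]$, with each $p$ given the values of $\hat p$. This yields $\bo\hat\chi(x_0)\ge-2\e$, that is, $\f(x_0)\ge0$.

If the instance is unsolvable, take the model of Lemma~\ref{l:global}(b). There $\bo\di p=0$ everywhere, so $\hat p=p$. The formulas $\theta$ and $\gamma\in\Gamma$ are non-negative and vanish at the greatest element. So the sum in $\f$ vanishes, and $\f$ is negative at the least element.

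Now choose $(j,0,m)\in H$ with $m\ge2$. Let $\f'$ result from $\f$ by replacing each $\bo$ by $\bo^{m-1}$. In any frame of $\Fr(H)$, the $j$-deep worlds are closed under $R$, and on them $R^{m-1}$ is serial and transitive. So $\models_H\bo^j\f'$ if the instance is solvable. Otherwise $\bo^j\f'$ fails on the above partial order, which belongs to $\Fr(H)$ and satisfies $R^{m-1}=R$.
\end{proof}

\subsection{The Classification}

Combining Lemma~\ref{l:finite} with Propositions~\ref{p:finitary}, \ref{p:arch}, \ref{p:upper}, \ref{p:phard}, \ref{p:exphard}, and~\ref{p:pihard} gives our main result. By Lemma~\ref{l:horn}, it covers every Horn class.

\begin{thm}\label{t:main}
Let $H\subseteq\N^3$.
\begin{enumerate}
\item[\rm(1)] If $H$ is forking, then $\models_H\f$ if and only if $\vdash_H\f$, and validity is {\rm P}-complete.
\item[\rm(2)] If $H$ is local, then $\models_H\f$ if and only if $\vdash_H\f$, and validity is {\rm EXPTIME}-complete.
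\item[\rm(3)] If $H$ is forward, then $\models_H\f$ if and only if $\f$ follows by one application of {\rm(arch)} from formulas derivable in $\vdash_H$, and validity is $\Pi^0_1$-complete. In particular, the valid formulas are not recursively enumerable.
\end{enumerate}
In each case, the schemata for finitely many triples of $H$ suffice.
\end{thm}

The case $H=\emptyset$ answers the question about the complexity of the fragment raised in~\cite{DMS18}.

\begin{cor}
Checking the $\KA$-validity of a modal-multiplicative formula is {\rm EXPTIME}-complete.
\end{cor}

\section{Concluding Remarks}

We have shown that, for the modal-multiplicative fragment over a Horn class, the classical axioms are complete whenever any recursive axiomatization is, and we have located the validity problem exactly in each case. The proofs give slightly more. The formula $\f$ in the proof of Proposition~\ref{p:pihard} shows that validity is $\Pi^0_1$-hard for every class of transitive frames that contains all partial orders with a greatest element, for example, the class of directed preorders. Also, Lemma~\ref{l:global} with $\e=0$ shows that it is $\Pi^0_1$-hard to decide whether a formula is valid in every model in which finitely many given formulas are valid. So Theorem~\ref{t:dms} cannot be strengthened, by any recursive system, to completeness for global consequence from finitely many premises.

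Some questions remain. Our completeness results concern axiom systems, and we have not provided cut-free calculi for the local and forking classes. The systems $L(\f)$ suggest using nested or labelled sequents for this purpose. We have also assumed seriality throughout. This is harmless for the basic logic, but with the convention $\inf\emptyset=0$ of~\cite{DMS18}, even $\bo p\to\bo\bo p$ fails on some non-serial transitive frames. Finally, the classification does not cover Horn sentences with equality, or conditions such as density that involve existential quantifiers.

\end{document}
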